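\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mfq}{\mathfrak q(n)}
\newcommand{\G}{\mathcal G}
\newcommand{\Qnr}{\mathcal Q(n,r)}
\newcommand{\qQnr}{\mathcal Q_q(n,r)}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda(n,r)}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\bi}{{\bar i}}
\newcommand{\bj}{{\bar j}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Presenting queer Schur superalgebras: a short proof}
\author{Claude}
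\date{Autonomous unpublished manuscript}

\begin{abstract}
The queer Schur superalgebra and its quantum analogue are the algebras of operators on a tensor space that come from the enveloping superalgebra of $\mfq$ and from Olshanski's deformation of it. Du and Wan presented both by generators and relations. We give a short proof of their two presentations, in every rank and degree. Root vectors are reordered only modulo shorter monomials and modulo $q-1$, where they supercommute, and Nakayama's lemma lifts the resulting spanning set. The proof needs no table of commutation formulas, no PBW theorem and no form of Sergeev duality.
\end{abstract}

\maketitle

\section{Introduction}

The block matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$, with $A$ and $B$ of size $n\times n$, form the queer Lie superalgebra $\mfq$. It acts on a superspace $V$ of dimension $n|n$, and hence on each tensor power $V^{\otimes r}$. The operators on $V^{\otimes r}$ that come from $U(\mfq)$ make up the \emph{queer Schur superalgebra} $\Qnr$. Sergeev \cite{Se} described this algebra as a centraliser, and Brundan and Kleshchev \cite{BK} applied it to projective representations of symmetric groups. Replacing $U(\mfq)$ by Olshanski's deformation $U_q(\mfq)$ \cite{Ol} gives the \emph{quantum queer Schur superalgebra} $\qQnr$.

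To present such an algebra is to find the kernel of the action on tensor space. This was done for $\mathfrak{gl}_n$ by Doty and Giaquinto \cite{DG} (see also Du and Parshall \cite{DP}), and for $\mathfrak{gl}(m|n)$ by El Turkey and Kujawa \cite{TK}. Du and Wan \cite[Theorems 4.7 and 9.2]{DW} settled the queer case: both kernels are generated by a few explicit elements of the Cartan part. Their proof computes the commutation formulas for all pairs of root vectors and for their divided powers, constructs integral PBW bases, and straightens with respect to a weighted degree. It ends with a dimension count that relies on \cite{BK} and on the dualities of Sergeev and Olshanski. In the quantum case the computations fill several sections.

Later work includes an integral Sergeev duality \cite{GLL} and a diagrammatic description of generalised Schur algebras that covers $\Qnr$ \cite{DKMZ}. Most recently, Fu and Sun \cite{FS} have obtained presentations over arbitrary commutative rings, with results of \cite{DW} as input. One could also approach the kernels through the complete reducibility theorem of \cite{GJKK}, but that theorem depends on highest weight theory, central characters and a classical limit theorem.

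Here we prove the two presentations directly; they are Theorems \ref{thm:classical} and \ref{thm:quantum} below. For a weight $\la$, consider the ordered monomials in root vectors and odd Cartan elements that repeat no odd factor and have at most $\la_j$ factors from the $j$th column, for each $j$. The proof consists of three observations.
\begin{enumerate}
\item These monomials send one particular tensor of weight $\la$ to linearly independent vectors.
\item Modulo shorter monomials, factors may be permuted up to sign. If a column has too many factors, we let them act first, and they kill the weight idempotent $1_\la$. So the monomials above give a spanning set.
\item In the quantum case, factors may still be permuted if we also work modulo $q-1$. This is read off from Olshanski's defining relation. There are finitely many monomials of each length, so Nakayama's lemma removes the error.
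\end{enumerate}

The use of weight idempotents and a spanning set is due to Doty and Giaquinto, and counting factors by column is their ``right content'' \cite{DG}. Step (1) is a leading term argument of the kind familiar from \cite{BLM}, and localisation at $q=1$ is the usual tool for classical limits, as in \cite{GJKK}. The fact that Olshanski's generators can serve as root vectors appears in \cite{DW}, and our check that the extra relations hold on tensor space is essentially the one given there. The saving comes from reordering by columns, with no triangular decomposition, and from doing so only at $q=1$.

We take two things from the literature. One is Olshanski's algebra with its tensor representations, which is needed to define $\qQnr$. The other is the pair of Serre type presentations of $U(\mfq)$ and $U_q(\mfq)$. As in \cite{DW}, they turn a description of the kernel into a list of relations; we use them for nothing else. We also deduce the dimension formula and the presentations by idempotents. The additional results of \cite{DW} on integral forms are neither needed nor reproved.

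Step (1) is carried out in \S2, and step (2) in \S3, which completes the classical case. In \S4 we collect the properties of $U_q(\mfq)$ that we need, and \S5 contains step (3).

\emph{We fix integers $n,r\geq1$. The parity of a homogeneous element $x$ is $\hat x$, and $[x,y]=xy-(-1)^{\hat x\hat y}yx$. We write $\ep_1,\dots,\ep_n$ for the standard basis of $\Z^n$, and put $\alpha_j=\ep_j-\ep_{j+1}$ and $\La=\{\la\in\N^n\mid\la_1+\dots+\la_n=r\}$, where $0\in\N$.}

\section{The queer Lie superalgebra $\mfq$ and its action on tensor space}

Let $I(n|n)=\{\pm1,\dots,\pm n\}$, ordered as a set of integers. Put $\hat a=0$ for $a>0$ and $\hat a=1$ for $a<0$. Let $V$ be the superspace over $\Q$ with a basis vector $v_a$ of parity $\hat a$ for each $a\in I(n|n)$, and let $E_{a,b}$ be the matrix units. A basis of $\mfq$ is given by
\[
x_{a,j}=E_{a,j}+E_{-a,-j}\qquad(a\in I(n|n),\ 1\le j\le n).
\]
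The usual generators are
\[
h_i=x_{i,i},\quad h_\bi=x_{-i,i},\quad e_j=x_{j,j+1},\quad e_\bj=x_{-j,j+1},\quad f_j=x_{j+1,j},\quad f_\bj=x_{-j-1,j}.
\]

\begin{prop}[{\cite[Proposition 1.1]{GJKK}}]\label{prop:serre}
The superalgebra $U(\mfq)$ is presented by the even generators $h_i,e_j,f_j$ and the odd generators $h_\bi,e_\bj,f_\bj$ $(1\le i\le n,\ 1\le j<n)$ with the following relations.\footnote{This proposition and Proposition \ref{prop:qserre} are stated in \cite{GJKK} over $\mathbb C$ and $\mathbb C(q)$. They hold over $\Q$ and $\Q(q)$ because they can be checked after a field extension. We use the labels and the normalisation of \cite{DW}.} Here $c_{ij}=\delta_{i,j}-\delta_{i,j+1}$.
\begin{itemize}
\item[(QS1)] $[h_i,h_j]=[h_i,h_\bj]=0$, \ $[h_\bi,h_\bj]=2\delta_{ij}h_i$;
\item[(QS2)] $[h_i,y]=c_{ij}y$ for $y=e_j,e_\bj$, \ $[h_i,y]=-c_{ij}y$ for $y=f_j,f_\bj$;
\item[(QS3)] $[h_\bi,e_j]=c_{ij}e_\bj$, \ $[h_\bi,f_j]=-c_{ij}f_\bj$, \ $[h_\bi,e_\bj]=|c_{ij}|e_j$, \ $[h_\bi,f_\bj]=|c_{ij}|f_j$;
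\item[(QS4)] $[e_i,f_j]=\delta_{ij}(h_i-h_{i+1})$, \ $[e_\bi,f_\bj]=\delta_{ij}(h_i+h_{i+1})$,\\
$[e_\bi,f_j]=[e_i,f_\bj]=\delta_{ij}(h_\bi-h_{\ov{i+1}})$;
\item[(QS5)] for $y\in\{e,f\}$: \ $[y_i,y_j]=[y_i,y_\bj]=[y_\bi,y_\bj]=0$ if $|i-j|\ne1$,\\
$[e_i,e_{i+1}]=[e_\bi,e_{\ov{i+1}}]$, \ $[e_i,e_{\ov{i+1}}]=[e_\bi,e_{i+1}]$,\\
$[f_{i+1},f_i]=[f_{\ov{i+1}},f_\bi]$, \ $[f_{i+1},f_\bi]=[f_{\ov{i+1}},f_i]$;
\item[(QS6)] for $y\in\{e,f\}$: \ $[y_i,[y_i,y_j]]=[y_\bi,[y_i,y_j]]=0$ if $|i-j|=1$.
\end{itemize}
\end{prop}

The representation $\phi_r:U(\mfq)\to\End_\Q(V^{\otimes r})$ is given on homogeneous $x\in\mfq$ by
\begin{equation}\label{eq:action}
\phi_r(x)(v_{a_1}\otimes\dots\otimes v_{a_r})=\sum_{k=1}^r(-1)^{\hat x(\hat a_1+\dots+\hat a_{k-1})}\,v_{a_1}\otimes\dots\otimes xv_{a_k}\otimes\dots\otimes v_{a_r},
\end{equation}
and $\Qnr$ is by definition its image. We call $v_{a_1}\otimes\dots\otimes v_{a_r}$ a \emph{basis tensor} of \emph{weight} $\ep_{|a_1|}+\dots+\ep_{|a_r|}\in\La$.

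The basis elements of $\mfq$ other than $h_1,\dots,h_n$ are indexed by the set of \emph{letters}
\[
\G=\{(a,j)\mid a\in I(n|n),\ 1\le j\le n,\ a\ne j\}.
\]
The letter $g=(a,j)$ lies in \emph{column} $j$, has parity $\hat g=\hat a$, and has weight $\wt(g)=\ep_{|a|}-\ep_j$. Thus
\begin{equation}\label{eq:weight}
[h_i,x_g]=\wt(g)_i\,x_g.
\end{equation}
Every letter $g$ in column $j$ has $\wt(g)_j=-1$, except for the odd letter $(-j,j)$, which has weight zero. For a word $w=g_1\cdots g_\ell$, put $x_w=x_{g_1}\cdots x_{g_\ell}\in U(\mfq)$. Letters of a word are always counted with multiplicity. Fix any total order on $\G$.

\begin{defn}
For $\la\in\La$, let $W_\la$ be the set of weakly increasing words, including the empty word, that repeat no odd letter and have at most $\la_j$ letters in column $j$ for every $j$.
\end{defn}

\begin{prop}\label{prop:indep}
Let $\la\in\La$ and $v_\la=v_1^{\otimes\la_1}\otimes\dots\otimes v_n^{\otimes\la_n}$. The vectors $\phi_r(x_w)v_\la$, for $w\in W_\la$, are linearly independent.
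\end{prop}

\begin{proof}
Write $v_\la=v_{j_1}\otimes\dots\otimes v_{j_r}$. Define the \emph{record} of a basis tensor $v_{a_1}\otimes\dots\otimes v_{a_r}$ to be the multiset of letters $(a_k,j_k)$, taken over the positions $k$ with $a_k\ne j_k$.

Let $w\in W_\la$ have length $\ell$. By \eqref{eq:action}, $\phi_r(x_w)v_\la$ is a sum with one term for each way of assigning tensor positions to the $\ell$ letters. A nonzero term is a basis tensor up to sign. If two letters share a position, its record has fewer than $\ell$ elements. If the positions are distinct, each letter $(a,j)$ turns an original factor $v_j$ into $v_a$, so the record is the multiset of letters of $w$.

Nonzero terms of the second kind exist, because $v_\la$ has $\la_j$ factors $v_j$. They do not cancel. Indeed, the sign of such a term depends only on the positions of the odd letters, and the resulting basis tensor determines these positions because no odd letter is repeated. Hence $\phi_r(x_w)v_\la$ is a nonzero combination of basis tensors whose record is the multiset of letters of $w$, plus a combination of basis tensors with records of smaller size. Different words in $W_\la$ have different multisets of letters. So in a nontrivial linear combination, the leading part of a longest word with nonzero coefficient cannot be cancelled.
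\end{proof}

\section{A presentation for the queer Schur superalgebra $\Qnr$}

Let $U(n,r)$ be the quotient of $U(\mfq)$ by the relations
\begin{itemize}
\item[(QS7)] $h_1+\dots+h_n=r$;
\item[(QS8)] $h_\bi(h_i-1)\cdots(h_i-r)=0$ for $1\le i\le n$.
\end{itemize}
Elements keep their names in the quotient. As $h_\bi^2=h_i$, relation (QS8) gives
\begin{equation}\label{eq:minpoly}
h_i(h_i-1)\cdots(h_i-r)=0.
\end{equation}
By Lagrange interpolation, the elements
\begin{equation}\label{eq:idem}
1_\la=\prod_{i=1}^n\ \prod_{\substack{0\le m\le r\\ m\ne\la_i}}\frac{h_i-m}{\la_i-m}\qquad(\la\in\{0,\dots,r\}^n)
\end{equation}
are orthogonal idempotents with sum $1$, and $h_i1_\la=\la_i1_\la$. By (QS7), $1_\la=0$ unless $\la\in\La$.

We say that $u\in U(n,r)$ has \emph{weight} $\mu\in\Z^n$ if $h_iu=\mu_iu$ for all $i$. In that case $x_gu$ has weight $\mu+\wt(g)$, by \eqref{eq:weight}.

\begin{lem}\label{lem:column}
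Let $\la\in\La$. Suppose that a word $w$ repeats no odd letter and has more than $\la_j$ letters in column $j$. Then $x_{w'}1_\la=0$ in $U(n,r)$ for some rearrangement $w'$ of $w$.
\end{lem}

\begin{proof}
The letter $(-j,j)$ occurs at most once. So we may choose $w'$ to end in $g\,g_1\cdots g_{\la_j}$, where all these letters lie in column $j$ and none of $g_1,\dots,g_{\la_j}$ is $(-j,j)$. Each $g_k$ lowers the $j$th coordinate of the weight by one, so $u=x_{g_1}\cdots x_{g_{\la_j}}1_\la$ satisfies $h_ju=0$. If $g=(-j,j)$, then (QS8) applied to $u$ gives $x_gu=0$. Otherwise $h_j$ acts on $x_gu$ by $-1$, and \eqref{eq:minpoly} gives $x_gu=0$.
\end{proof}

\begin{prop}\label{prop:span}
For $\la\in\La$, the elements $x_w1_\la$ with $w\in W_\la$ span $U(n,r)1_\la$.
\end{prop}

\begin{proof}
Let $M_\ell$ be the span of the $x_w1_\la$ for all words $w$ of length at most $\ell$, with $M_{-1}=0$. Every $x_w1_\la$ has a weight, so $\bigcup_\ell M_\ell$ is stable under left multiplication by the $h_i$ as well as by the $x_g$. It therefore equals $U(n,r)1_\la$.

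The bracket $[x_g,x_{g'}]$ is a linear combination of the $h_i$ and of the $x_s$ with $s\in\G$, and the $h_i$ act on weight vectors by scalars. Hence, for every word $w_1gg'w_2$ of length $\ell$,
\begin{equation}\label{eq:swap}
x_{w_1gg'w_2}1_\la\equiv(-1)^{\hat g\hat g'}x_{w_1g'gw_2}1_\la\pmod{M_{\ell-1}}.
\end{equation}
So rearranging a word $w$ of length $\ell$ changes the class of $x_w1_\la$ by at most a sign. There are three cases.
\begin{enumerate}
\item[(a)] If $w$ repeats an odd letter, bring two copies together and swap them. The class equals its negative, so it is zero.
\item[(b)] If $w$ repeats no odd letter but has more than $\la_j$ letters in some column $j$, the class is zero by Lemma \ref{lem:column}.
\item[(c)] Otherwise, sorting $w$ gives a word in $W_\la$.
\end{enumerate}
The proposition follows by induction on $\ell$.
\end{proof}

\begin{thm}[{Du--Wan \cite[Theorem 4.7]{DW}}]\label{thm:classical}
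The map $\phi_r$ induces an isomorphism $U(n,r)\cong\Qnr$. Thus {\rm(QS1)--(QS8)} are defining relations for $\Qnr$ on the generators $h_i,e_j,f_j,h_\bi,e_\bj,f_\bj$. Moreover, the elements $x_w1_\la$, for $\la\in\La$ and $w\in W_\la$, form a basis.
\end{thm}

\begin{proof}
Let $v$ be a basis tensor of weight $\mu$. By \eqref{eq:action}, $h_i$ acts on $v$ by $\mu_i\in\{0,\dots,r\}$, and $h_\bi$ kills $v$ if $\mu_i=0$. So (QS7) and (QS8) hold on $V^{\otimes r}$, and $\phi_r$ induces a surjection $U(n,r)\to\Qnr$. By \eqref{eq:idem}, $1_\la$ acts on $v$ by $\delta_{\la,\mu}$.

By Proposition \ref{prop:span}, any element of $U(n,r)$ can be written as $\sum_\la\sum_{w\in W_\la}c_{\la,w}x_w1_\la$. If it acts as zero, then applying it to $v_\la$ gives $\sum_wc_{\la,w}\phi_r(x_w)v_\la=0$ for each $\la$. All the $c_{\la,w}$ vanish by Proposition \ref{prop:indep}. This proves injectivity and the statement on the basis. Proposition \ref{prop:serre} now gives the presentation.
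\end{proof}

\begin{cor}\label{cor:dim}
We have $\dim_\Q\Qnr=\sum_{k=0}^r\binom{n^2+k-1}{k}\binom{n^2}{r-k}$.
\end{cor}

\begin{proof}
Pad $w\in W_\la$ with copies of the even symbols $(j,j)$ until each column $j$ has exactly $\la_j$ entries. This is a bijection from the pairs $(\la,w)$ to the monomials of degree $r$ in $n^2$ even and $n^2$ odd supercommuting variables.
\end{proof}

We can also trade the $h_i$ for the idempotents. Give $e_j,e_\bj$ the weight $\alpha_j$, give $f_j,f_\bj$ the weight $-\alpha_j$, and give $h_\bi$ the weight $0$. Put $1_\mu=0$ for $\mu\in\Z^n\setminus\La$.

\begin{cor}[{\cite[Theorem 4.10]{DW}}]\label{cor:idem}
The superalgebra $\Qnr$ is presented by the even generators $1_\la$ $(\la\in\La)$ and the generators $y\in\{e_j,f_j,h_\bi,e_\bj,f_\bj\}$, with the relations
\begin{equation}\label{eq:idemrel}
1_\la1_{\la'}=\delta_{\la,\la'}1_\la,\qquad\sum_{\la\in\La}1_\la=1,\qquad y1_\mu=1_{\mu+\wt(y)}y\quad(\mu\in\Z^n),
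\end{equation}
the relations $h_\bi1_\la=0$ for $\la_i=0$, the last relation of {\rm(QS1)}, and {\rm(QS3)--(QS6)}. In these, $h_i$ stands for $\sum_\la\la_i1_\la$.
\end{cor}

\begin{proof}
The relations hold in $U(n,r)$: we have $1_\nu y1_\mu=0$ unless $\nu=\mu+\wt(y)$, and (QS8) gives $h_\bi1_\la=0$ when $\la_i=0$. Conversely, they imply the rest of (QS1)--(QS8) for $h_i=\sum_\la\la_i1_\la$, as one sees by multiplying on the right by each $1_\la$. This substitution and \eqref{eq:idem} are mutually inverse.
\end{proof}

\section{The quantum superalgebra $U_q(\mfq)$ and its root vectors near $q=1$}

Put $\xi=q-q^{-1}$. Let $R\subset\Q(q)$ be the ring of rational functions with no pole at $q=1$. It is a local ring, and its maximal ideal is $(q-1)R=\xi R$. For $a,b,c\in I(n|n)$ put
\[
\varphi(a,b)=\delta_{|a|,|b|}\sgn b,\qquad\theta(a,b,c)=\sgn(\sgn a+\sgn b+\sgn c).
\]
For a statement $P$, let $\{P\}$ be $1$ if $P$ is true and $0$ if it is false.

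\begin{defn}[\cite{Ol}]
The $\Q(q)$-superalgebra $U_q(\mfq)$ has generators $L_{a,b}$ of parity $\hat a+\hat b$, for $a\le b$ in $I(n|n)$. Its relations are $L_{a,a}L_{-a,-a}=1$ for all $a$ and, for $a\le b$ and $c\le d$,
\begin{equation}\label{eq:RTT}
\begin{aligned}
&(-1)^{(\hat a+\hat b)(\hat c+\hat d)}q^{\varphi(b,d)}L_{a,b}L_{c,d}-q^{\varphi(a,c)}L_{c,d}L_{a,b}\\
&\qquad=\xi\,\theta(a,b,c)\big(\{c<a\le d\}-\{c\le b<d\}\big)L_{a,d}L_{c,b}\\
&\qquad\quad+\xi\,\theta(-a,-b,c)\{-d\le a<-c\le b\}L_{-a,d}L_{-c,b}\\
&\qquad\quad-\xi\,\theta(-a,-b,c)\{a\le-d<b\le-c\}L_{a,-d}L_{c,-b}.
\end{aligned}
\end{equation}
Terms with coefficient zero are omitted.
\end{defn}

The \emph{diagonal} generators are $K_i=L_{i,i}$ and $K_i^{-1}=L_{-i,-i}$ for $1\le i\le n$. The remaining generators correspond bijectively to the letters. We rescale them by putting, for $(a,j)\in\G$,
\[
X_{a,j}=\begin{cases}\xi^{-1}L_{j,a}&\text{if }a>j,\\-\xi^{-1}L_{-j,-a}&\text{if }a<j.\end{cases}
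\]
Then $X_g$ has parity $\hat g$. For a word $w=g_1\cdots g_\ell$, put $X_w=X_{g_1}\cdots X_{g_\ell}$. In this notation, the generators used in \cite{DW} are $K_i^{\pm1}$, $K_\bi=X_{-i,i}$ and
\[
E_j=K_{j+1}X_{j,j+1},\quad E_\bj=K_{j+1}X_{-j,j+1},\quad F_j=X_{j+1,j}K_{j+1}^{-1},\quad F_\bj=X_{-j-1,j}K_{j+1}^{-1}.
\]
Write $[x,y]_q=xy-(-1)^{\hat x\hat y}q\,yx$, and let $c_{ij}$ be as in Proposition \ref{prop:serre}.

\begin{prop}[{\cite[Theorem 2.1]{GJKK}}]\label{prop:qserre}
The superalgebra $U_q(\mfq)$ is presented by the even generators $K_i^{\pm1},E_j,F_j$ and the odd generators $K_\bi,E_\bj,F_\bj$ $(1\le i\le n,\ 1\le j<n)$ with the following relations.
\begin{itemize}
\item[(QQ1)] $K_iK_i^{-1}=K_i^{-1}K_i=1$, \ $[K_i,K_j]=[K_i,K_\bj]=0$,\\
$[K_\bi,K_\bj]=2\delta_{ij}(K_i^2-K_i^{-2})/(q^2-q^{-2})$;
\item[(QQ2)] $K_iY=q^{c_{ij}}YK_i$ for $Y=E_j,E_\bj$, \ $K_iY=q^{-c_{ij}}YK_i$ for $Y=F_j,F_\bj$;
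\item[(QQ3)] $[K_\bi,E_i]_q=E_\bi K_i^{-1}$, \ $[E_{i-1},K_\bi]_q=K_i^{-1}E_{\ov{i-1}}$,\\
$[K_\bi,F_i]_q=-F_\bi K_i$, \ $[F_{i-1},K_\bi]_q=-K_iF_{\ov{i-1}}$,\\
$[K_\bi,E_\bi]_q=E_iK_i^{-1}$, \ $[E_{\ov{i-1}},K_\bi]_q=K_i^{-1}E_{i-1}$,\\
$[K_\bi,F_\bi]_q=F_iK_i$, \ $[F_{\ov{i-1}},K_\bi]_q=K_iF_{i-1}$,\\
$[K_\bi,Y]=0$ for $Y=E_j,E_\bj,F_j,F_\bj$ with $j\ne i,i-1$;
\item[(QQ4)] $[E_i,F_j]=\delta_{ij}\xi^{-1}(K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1})$,\\
$[E_\bi,F_\bj]=\delta_{ij}\big(\xi^{-1}(K_iK_{i+1}-K_i^{-1}K_{i+1}^{-1})+\xi K_\bi K_{\ov{i+1}}\big)$,\\
$[E_i,F_\bj]=\delta_{ij}(K_{i+1}^{-1}K_\bi-K_{\ov{i+1}}K_i^{-1})$, \ $[E_\bi,F_j]=\delta_{ij}(K_{i+1}K_\bi-K_{\ov{i+1}}K_i)$;
\item[(QQ5)] $(q+q^{-1})E_\bi^2=-\xi E_i^2$, \ $(q+q^{-1})F_\bi^2=\xi F_i^2$,\\
$[E_i,E_{i+1}]_q=[E_\bi,E_{\ov{i+1}}]_q$, \ $[F_i,F_{i+1}]_q=-[F_\bi,F_{\ov{i+1}}]_q$,\\
and for $Y\in\{E,F\}$: \ $[Y_i,Y_{\ov{i+1}}]_q=[Y_\bi,Y_{i+1}]_q$,\\
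$[Y_i,Y_\bj]=0$ if $|i-j|\ne1$, \ $[Y_i,Y_j]=[Y_\bi,Y_\bj]=0$ if $|i-j|>1$;
\item[(QQ6)] $Y_i^2Z-(q+q^{-1})Y_iZY_i+ZY_i^2=0$ for $Y\in\{E,F\}$, $Z\in\{Y_j,Y_\bj\}$, $|i-j|=1$.
\end{itemize}
\end{prop}

We shall compute only with \eqref{eq:RTT}. A vector $u$ in a $U_q(\mfq)$-module has \emph{weight} $\mu\in\Z^n$ if $K_iu=q^{\mu_i}u$ for all $i$. The next lemma takes the place of all commutation formulas for root vectors.

\begin{lem}\label{lem:comm}
Let $g,g'\in\G$.
\begin{enumerate}
\item The $K_i$ commute with each other, and $K_iX_g=q^{\wt(g)_i}X_gK_i$.
\item If $u$ is a weight vector in a $U_q(\mfq)$-module, then
\[
[X_g,X_{g'}]u\ \in\ Ru+\sum_{s\in\G}RX_su+(q-1)\sum_{s,t\in\G}RX_sX_tu.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $a=b=i>0$ in \eqref{eq:RTT}. The last two terms vanish, $\theta(i,i,c)=1$, and $\{c<i\le d\}-\{c\le i<d\}=\delta_{d,i}-\delta_{c,i}$. The relation becomes
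\[
(q^{\varphi(i,d)}-\xi\delta_{d,i})K_iL_{c,d}=(q^{\varphi(i,c)}-\xi\delta_{c,i})L_{c,d}K_i.
\]
The two coefficients are $q^{-\delta_{i,|d|}}$ and $q^{-\delta_{i,|c|}}$. So $K_iL_{c,d}=q^{\delta_{i,|d|}-\delta_{i,|c|}}L_{c,d}K_i$, which gives both claims.

(2) Write $X_g=\pm\xi^{-1}L_{a,b}$ and $X_{g'}=\pm\xi^{-1}L_{c,d}$, with $a<b$ and $c<d$, and divide \eqref{eq:RTT} by $\xi^2$. The left side becomes $\pm[X_g,X_{g'}]$ plus a combination of $X_gX_{g'}$ and $X_{g'}X_g$ with coefficients in $(q-1)R$. The right side becomes a sum of at most three terms $\pm\xi^{-1}LL'$, where $L$ and $L'$ are generators.

If neither factor is diagonal, the term is $\pm\xi X_sX_t$ for some $s,t\in\G$. If exactly one factor is diagonal, then by (1) the term sends $u$ to $\pm q^mX_su$ for some $m\in\Z$ and $s\in\G$.

It remains to consider terms with two diagonal factors. The product $L_{a,d}L_{c,b}$ is never of this kind, since that would give $a<b=c<d=a$. Each of the other two products is of this kind exactly when $(c,d)=(-b,-a)$. In that case both of their conditions in braces hold, and the two terms add up to
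\[
\pm\xi^{-1}(K-K^{-1}),\qquad\text{where }K=L_{-a,-a}L_{b,b}.
\]
This element multiplies $u$ by $\pm(q^m-q^{-m})/(q-q^{-1})$ for some $m\in\Z$, a scalar in $R$.
\end{proof}

Let $V_q=\Q(q)\otimes_\Q V$. By \cite[\S4]{Ol}, the superalgebra $U_q(\mfq)$ has a comultiplication $\Delta$ and a representation $\Phi_1$ on $V_q$, which in our notation are
\[
\Delta(L_{a,b})=\sum_{a\le c\le b}L_{a,c}\otimes L_{c,b},\qquad\Phi_1(K_i)v_a=q^{\delta_{i,|a|}}v_a,\qquad\Phi_1(X_g)=x_g.
\]
With the usual sign rule for tensor products, they define a representation $\Phi_r$ on $V_q^{\otimes r}$. By definition, $\qQnr$ is the image of $\Phi_r$. Matrices of operators on $V_q^{\otimes r}$ will refer to the basis tensors.

\begin{lem}\label{lem:qaction}
Let $v$ be a basis tensor of weight $\mu$, and let $g$ be a letter in column $j$.
\begin{enumerate}
\item We have $\Phi_r(K_i)v=q^{\mu_i}v$ for all $i$.
\item If $\mu_j=0$, then $\Phi_r(X_g)v=0$.
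\item The matrix of $\Phi_r(X_g)$ has entries in $R$ and specialises to that of $\phi_r(x_g)$ at $q=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\Delta(K_i)=K_i\otimes K_i$. Write $X_g=\pm\xi^{-1}L_{a,b}$, so that $a<b$ and $|a|=j$. With the same sign,
\[
\Phi_r(X_g)=\pm\xi^{-1}\sum_{a=c_0\le c_1\le\dots\le c_r=b}\Phi_1(L_{c_0,c_1})\otimes\dots\otimes\Phi_1(L_{c_{r-1},c_r}).
\]
Every chain has a strict step. The first one starts at $a$, so it contributes a factor $\pm\xi x_s$ with $s$ in column $j$. This factor kills every $v_c$ with $|c|\ne j$, which proves (2).

Each strict step contributes $\xi$ times an integer matrix, and each other step contributes a diagonal matrix of powers of $q$. So the entries lie in $R$, and at $q=1$ only the $r$ chains with a single strict step survive. They give the operators $1\otimes\dots\otimes x_g\otimes\dots\otimes1$, whose sum is $\phi_r(x_g)$.
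\end{proof}

\section{A presentation for the quantum queer Schur superalgebra $\qQnr$}

Let $U_q(n,r)$ be the quotient of $U_q(\mfq)$ by the relations
\begin{itemize}
\item[(QQ7)] $K_1\cdots K_n=q^r$;
\item[(QQ8)] $(K_i-1)(K_i-q)\cdots(K_i-q^r)=0$ for $1\le i\le n$;
\item[(QQ9)] $K_\bi(K_i-q)\cdots(K_i-q^r)=0$ for $1\le i\le n$.
\end{itemize}
Define $1_\la\in U_q(n,r)$ by the product \eqref{eq:idem}, with factors $(K_i-q^m)/(q^{\la_i}-q^m)$. By (QQ8) these are orthogonal idempotents with sum $1$, and $1_\la$ has weight $\la$ for left multiplication. By (QQ7), $1_\la=0$ unless $\la\in\La$. Left multiplication by $X_g$ adds $\wt(g)$ to weights, by Lemma \ref{lem:comm}(1).

\begin{lem}\label{lem:qcolumn}
Under the hypotheses of Lemma \ref{lem:column}, $X_{w'}1_\la=0$ in $U_q(n,r)$ for some rearrangement $w'$ of $w$.
\end{lem}

\begin{proof}
Take the same $w'$, ending in $g\,g_1\cdots g_{\la_j}$. Then $u=X_{g_1}\cdots X_{g_{\la_j}}1_\la$ satisfies $K_ju=u$. If $g=(-j,j)$, then $X_gu=0$ by (QQ9). Otherwise $K_j$ acts on $X_gu$ by $q^{-1}$, and $X_gu=0$ by (QQ8).
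\end{proof}

\begin{prop}\label{prop:qspan}
For $\la\in\La$, the elements $X_w1_\la$ with $w\in W_\la$ span $U_q(n,r)1_\la$ over $\Q(q)$.
\end{prop}

\begin{proof}
Let $N$ be the $R$-span of these elements. Let $M_\ell$ be the $R$-span of the $X_w1_\la$ for all words $w$ of length at most $\ell$, with $M_{-1}=0$. The $K_i^{\pm1}$ act on each $X_w1_\la$ by scalars, so $\bigcup_\ell M_\ell$ spans $U_q(n,r)1_\la$ over $\Q(q)$. We prove by induction that $M_\ell\subseteq N$.

Let $w_1gg'w_2$ be a word of length $\ell$. Apply Lemma \ref{lem:comm}(2) to $u=X_{w_2}1_\la$ and multiply on the left by $X_{w_1}$. This gives the analogue of \eqref{eq:swap}:
\[
X_{w_1gg'w_2}1_\la\equiv(-1)^{\hat g\hat g'}X_{w_1g'gw_2}1_\la\pmod{M_{\ell-1}+(q-1)M_\ell}.
\]
Now take any word $w$ of length $\ell$, and go through the three cases in the proof of Proposition \ref{prop:span}. The class of $X_w1_\la$ is zero in case (a) because $2$ is a unit in $R$, and zero in case (b) by Lemma \ref{lem:qcolumn}. In case (c) it has a representative in $N$. As $M_{\ell-1}\subseteq N$ by induction, we obtain
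\[
M_\ell\subseteq N+(q-1)M_\ell.
\]
So the $R$-module $P=(M_\ell+N)/N$ satisfies $P=(q-1)P$. It is finitely generated, since there are finitely many words of length at most $\ell$. By Nakayama's lemma $P=0$, that is, $M_\ell\subseteq N$.
\end{proof}

\begin{thm}[{Du--Wan \cite[Theorem 9.2]{DW}}]\label{thm:quantum}
The map $\Phi_r$ induces an isomorphism $U_q(n,r)\cong\qQnr$. Thus {\rm(QQ1)--(QQ9)} are defining relations for $\qQnr$ on the generators $K_i^{\pm1},E_j,F_j,K_\bi,E_\bj,F_\bj$. Moreover, the elements $X_w1_\la$, for $\la\in\La$ and $w\in W_\la$, form a basis, so that $\dim_{\Q(q)}\qQnr=\dim_\Q\Qnr$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:qaction}(1) and (2), the relations (QQ7)--(QQ9) hold on $V_q^{\otimes r}$. So $\Phi_r$ induces a surjection $U_q(n,r)\to\qQnr$, and $1_\la$ acts on $v_\mu$ by $\delta_{\la,\mu}$.

For fixed $\la$, form the matrix whose columns are the vectors $\Phi_r(X_w)v_\la$ with $w\in W_\la$. By Lemma \ref{lem:qaction}(3) its entries lie in $R$, and at $q=1$ its columns become the vectors $\phi_r(x_w)v_\la$. By Proposition \ref{prop:indep}, some minor of size $|W_\la|$ is nonzero at $q=1$. The columns are therefore linearly independent over $\Q(q)$.

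By Proposition \ref{prop:qspan}, any element of $U_q(n,r)$ has the form $\sum_\la\sum_{w\in W_\la}c_{\la,w}X_w1_\la$. If it acts as zero, then applying it to each $v_\la$ shows that all the $c_{\la,w}$ vanish. This proves injectivity and the statement on the basis. Proposition \ref{prop:qserre} now gives the presentation.
\end{proof}

Finally, give $E_j,F_j,K_\bi,E_\bj,F_\bj$ the weights of their classical counterparts.

\begin{cor}[{\cite[Theorem 9.5]{DW}}]
The superalgebra $\qQnr$ is presented by the even generators $1_\la$ $(\la\in\La)$ and the generators $y\in\{E_j,F_j,K_\bi,E_\bj,F_\bj\}$, with the relations \eqref{eq:idemrel}, the relations $K_\bi1_\la=0$ for $\la_i=0$, the last relation of {\rm(QQ1)}, and {\rm(QQ3)--(QQ6)}. In these, $K_i^{\pm1}$ stands for $\sum_\la q^{\pm\la_i}1_\la$.
\end{cor}

\begin{proof}
The relations hold in $U_q(n,r)$ by Lemma \ref{lem:comm}(1) and (QQ9). Conversely, multiplying on the right by each $1_\la$ shows that they imply the rest of (QQ1)--(QQ9). As in Corollary \ref{cor:idem}, the two changes of generators are mutually inverse.
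\end{proof}

\end{document}
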